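# When are the Witt groups of a variety topological?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zibrowius proved that the Grothendieck–Witt and Witt groups of a smooth complex cellular variety are its topological KO-groups. We remove the cellularity hypothesis. For every smooth complex variety, the comparison maps on Witt groups fit into a long exact sequence whose third term depends only on K-theory with its duality. We decide exactly when the comparison holds for threefolds and for homogeneous spaces of connected groups, and when its strong form holds for projective fourfolds. Using 2-adic Hodge theory, we show that it fails for every smooth projective variety of dimension at least 2 with positive geometric genus. We also prove comparison theorems for singular Schubert varieties and for real projective homogeneous varieties.

## 1. Introduction

Except in Theorem F and §8, $X$ is a smooth connected complex variety of dimension $d$ with function field $F$, and $\mathcal L$ is a line bundle on $X$. We write $K^*(X)$ and $KO^*(X;\mathcal L)$ for the topological groups of $X(\mathbb C)$. The topological Witt groups are the cokernels of realification,
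$$WO^i(X;\mathcal L)=KO^{2i}(X;\mathcal L)/K^0(X).$$
Multiplication by $\eta$ embeds $WO^i$ in $KO^{2i-1}$, with equality if $K^1(X)=0$. Complex realization gives maps $GW^{[i]}_n(X;\mathcal L)\to KO^{2i-n}(X;\mathcal L)$, and in particular
$$gw^i\colon GW^i(X;\mathcal L)\to KO^{2i}(X;\mathcal L),\qquad w^i\colon W^i(X;\mathcal L)\to WO^i(X;\mathcal L).$$

We consider two properties of $(X,\mathcal L)$.

* **(Z)** For all $i$, the map $GW^{[i]}_n\to KO^{2i-n}$ is surjective for $n=1$, bijective for $n=0,-1$, and injective for $n=-2$. In particular $GW^i\cong KO^{2i}$ and $W^i\cong KO^{2i-1}$.
* **(W)** For all $i$, the map $gw^i$ is surjective and $w^i$ is bijective.

### Previous results

* Zibrowius proved (Z) for smooth cellular varieties [Z1, Theorems 2.5 and 2.6]. He later proved (W) for curves, and showed that a surface satisfies (W) exactly when $\operatorname{Pic}X\to H^2(X;\mathbb Z)$ is onto [Z2].
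* Berrick, Karoubi, Schlichting and Østvær proved the comparison with $\mathbb Z/2^r$-coefficients in degrees $n\ge d-1$ [BKSØ].
* For real varieties $V$, Karoubi, Schlichting and Weibel defined a topological Witt group $WR(V)$. They showed that $W(V)\to WR(V)$ is bijective for curves, and bijective up to bounded 2-primary torsion in general [KSW].
* Karoubi and Weibel treated real surfaces and described the unshifted topological Witt group of complex threefolds [KW]. Lerbet has recently studied shifted and twisted Witt groups of real curves and surfaces [Le].
* Totaro showed that $W^0$ of a very general abelian threefold is infinite [To], so $w^0$ is not injective there.

### New results

Let $K(X)$ be the connective algebraic K-theory spectrum, and let $L_{K(1)}$ be $K(1)$-localization at the prime 2. Put
$$\mathcal C(X)=\tau_{\ge0}\operatorname{cofib}\big(K(X)^\wedge_2\to L_{K(1)}K(X)\big).$$
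The spectrum $L_{K(1)}K(X)$ is the 2-adic topological K-theory of $X(\mathbb C)$. The duality $\mathcal Hom(-,\mathcal L)$ gives an action of $C_2$ on $\mathcal C(X)$, with Tate spectrum $\mathcal C(X)^{tC_2}$.

**Theorem A.** For every $X$ and $\mathcal L$ there is a long exact sequence
$$\cdots\to W^i(X;\mathcal L)\xrightarrow{w^i}WO^i(X;\mathcal L)\to\pi_{-i}\,\mathcal C(X)^{tC_2}\to W^{i+1}(X;\mathcal L)\to\cdots.$$
Thus all $w^i$ are bijective if and only if $\mathcal C(X)^{tC_2}=0$. Property (W) holds if and only if, in addition, $K_0(X)\to K^0(X)$ is onto.

For cellular varieties $\mathcal C(X)=0$. For surfaces, $\mathcal C(X)$ is the Eilenberg–MacLane spectrum of the 2-completed cokernel of $K_0(X)\to K^0(X)$.

**Theorem B.** Suppose that $X$ is projective, $d\ge2$ and $H^0(X,\Omega^d)\ne0$. Then $w^0$ is not injective, for any $\mathcal L$. Its kernel contains a class whose restriction to $W(F)$ is a nonzero element of $I^d(F)$.

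**Theorem C.** Let $d=3$, with $X$ not necessarily proper, and put $H=H^3_{nr}(X;\mathbb Z/2)$. Then (W) holds if and only if
$$\operatorname{Pic}X\to H^2(X;\mathbb Z)\ \text{ and }\ CH^2(X)\to H^4(X;\mathbb Z)\ \text{ are onto, and }\ H=0.$$
If only the two cycle maps are assumed onto, then $w^3$ is bijective and there are exact sequences
$$0\to H\to W^0\to WO^0\to0,\qquad 0\to W^1\to WO^1\to H\to W^2\to WO^2\to0.$$
A uniruled projective threefold satisfies (W) if and only if $h^{2,0}=0$.

**Theorem D.** Let $X$ be projective.

1. If $d\le4$, then (Z) holds if and only if $K_0(X)\to K^0(X)$ is bijective and $K^1(X)=0$.
2. In any dimension, the following are equivalent:
   * (Z) holds for $(X\times X,\mathcal O)$;
   * (Z) holds for every power of $X$ and every line bundle on it;
   * the class $[\mathcal O_\Delta]$ of the diagonal lies in the image of $K_0(X)\otimes K_0(X)\to K_0(X\times X)$.
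3. Suppose that the $K_0$-motive of $X$ is a summand of a finite sum of $K_0$-motives of points, curves, surfaces with $p_g=0$, and uniruled threefolds with $h^{2,0}=0$, all smooth and projective. Then (W) holds.

Part 2 applies to every smooth projective variety with a full exceptional collection. Part 3 applies, for instance, to smooth complete intersections of two quadrics of any dimension, by the semiorthogonal decompositions in [Ku].

**Theorem E.** Let $X=G/H$, where $H\subset G$ are connected linear algebraic groups, and put $\delta=\operatorname{rank}G-\operatorname{rank}H$. All $gw^i$ are bijective if and only if $\delta\le1$, and in that case all $w^i$ are bijective too. Property (Z) holds if and only if $\delta=0$.

**Theorem F.** For every complex Schubert variety $V$, possibly singular, the Witt groups of perfect complexes satisfy $W^i(V)\cong KO^{2i-1}(V(\mathbb C))$. For every projective homogeneous variety $V$ under a real semisimple group, $W(V)\cong WR(V)$.

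As far as I know, Theorems A–F are new beyond the cases listed above. The methods have several sources. Induction along Bott sequences is Karoubi's, and the use of homotopy fixed points follows [BKSØ] and [KSW]. The vanishing range in Proposition 3.3 is the known Quillen–Lichtenbaum range, whose relation to the surface case is discussed in [Z2]. We reprove it because we need explicit generators in the boundary degree $d-2$. The link between K-theoretic comparison and unramified cohomology is studied in [AE].

## 2. Set-up and quoted results

We use the following standard facts.

**(S1) Representability** ([Sch], [PW], [RØ], [ARØ]; cf. [Z1, 1.9]). In $SH(\mathbb C)$ there is a cofibre sequence
$$\Sigma^{1,1}KQ\xrightarrow{\eta}KQ\to KGL.$$
Complex realization $\mathrm{Re}$ takes it to $\Sigma KO\to KO\to KU$. Since $-1$ is a square in $\mathbb C$, we have $2\eta=0$.

For a vector bundle $\mathcal V$ of rank $r$ put $X^{\mathcal V}=\Sigma^{-2r,-r}\mathrm{Th}(\mathcal V)$. Then $\operatorname{map}(X^{\mathcal L},\Sigma^{2i,i}KQ)$ is Schlichting's spectrum $GW^{[i]}(X;\mathcal L)$, and $GW^{[i]}_n=W^{i-n}$ for $n<0$. The cofibre sequence induces the Bott sequence
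$$GW^{[i]}\xrightarrow{f}K\xrightarrow{h}GW^{[i+1]},$$
where $f$ is the forgetful map and $h$ the hyperbolic map.

**(S2) $KGL$-modules** ([CD, §13], [Ta]). There are Thom equivalences $KGL\otimes X^{\mathcal V}\simeq KGL\otimes X_+$. On smooth projective varieties, $X\mapsto KGL\otimes X_+$ extends to an additive functor on $K_0$-correspondences. If $p\colon Y\to X$ is a projective map of smooth varieties with $Rp_*\mathcal O=\mathcal O$, the trace makes $KGL\otimes X_+$ a module retract of $KGL\otimes Y_+$.

**(S3) The Milnor conjectures** ([Vo], [OVV]). The ring $H^*(F;\mathbb Z/2)$ is spanned by symbols, and it vanishes above degree $d$. The mod 2 motivic cohomology of $F$ is $H^*(F;\mathbb Z/2)[\tau]$. Sending Pfister forms to symbols gives $I^j(F)/I^{j+1}(F)\cong H^j(F;\mathbb Z/2)$, and $I^{d+1}(F)=0$.

**(S4) The point.** The map $K(\mathbb C)\to ku$ is an equivalence mod 2 [Su], and (Z) holds for a point [Z1].

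For compact $Y\in SH(\mathbb C)$ define
$$D(Y)=\operatorname{cofib}\big(\operatorname{map}(Y,KGL)\to\operatorname{map}(\mathrm{Re}\,Y,KU)\big),$$
$$Q^i(Y)=\operatorname{cofib}\big(\operatorname{map}(Y,\Sigma^{2i,i}KQ)\to\operatorname{map}(\mathrm{Re}\,Y,\Sigma^{2i}KO)\big).$$
These functors are exact in $Y$. Since $\mathrm{Re}$ is monoidal, $D(Y)$ is a functor of the module $KGL\otimes Y$, so (S2) applies to it.

Write $D=D(X)\simeq D(X^{\mathcal L})$ and $Q^i=Q^i(X^{\mathcal L})$. Subscripts denote homotopy groups. By (S1) there is a long exact sequence
$$\cdots\to Q^{i+1}_{n+1}\xrightarrow{\eta}Q^i_n\xrightarrow{f}D_n\xrightarrow{h}Q^{i+1}_n\to\cdots,\tag{1}$$
and likewise with finite coefficients.

The definitions give $D_0=\operatorname{coker}(K_0X\to K^0X)$, $D_{-1}=K^1X$, and an exact sequence
$$0\to\operatorname{coker}gw^i\to Q^i_0\xrightarrow{\partial}\ker w^{i+1}\to0.\tag{2}$$
Therefore:

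* (W) says that $Q^i_0=0$ for all $i$.
* (Z) says that $Q^i_n=0$ for all $i$ and $|n|\le1$.
* $D_n=0$ for $|n|\le1$ if and only if $K_0X\to K^0X$ is bijective and $K^1X=0$.

By (1), property (W) implies $D_0=0$, and (Z) implies $D_n=0$ for $|n|\le1$.

## 3. The generic point

Throughout this section $m$ is a power of 2.

**Lemma 3.1.** For a point, $\pi_n(D/m)=\pi_n(Q^i/m)=0$ when $n\ge-1$. Moreover $Q^{-3}_{-2}$ is infinite cyclic, and a generator $g$ has the following properties:

* its boundary $\partial g$ generates $GW^{[-3]}_{-3}(\mathbb C)=W^0(\mathbb C)$;
* a generator of $KO^{-4}(\mathrm{pt})$ maps to $\pm2g$;
* $f$ induces an isomorphism $\pi_{-2}(Q^{-3}/m)\cong\pi_{-2}(D/m)=\mathbb Z/m$, and $g$ generates this group.

*Proof.* The vanishing for $D$ is Suslin's theorem. By (1), the map $\eta\colon\pi_{n+1}(Q^{i+1}/m)\to\pi_n(Q^i/m)$ is then bijective for $n\ge-1$. Property (Z) gives $\pi_0(Q^i/m)=0$ for all $i$. The vanishing for $Q^i$ follows.

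Since all $Q^i_{-1}$ vanish, $f$ embeds each $Q^i_{-2}$ in $D_{-2}=\mathbb Z$. Its cokernel embeds in the torsion-free group $Q^{i+1}_{-2}$. So $f$ is bijective whenever $Q^i_{-2}\ne0$.

For $i=-3$, the defining sequence of $Q^i$ reads
$$0\to KO^{-4}(\mathrm{pt})=\mathbb Z\to Q^{-3}_{-2}\to W^0(\mathbb C)=\mathbb Z/2\to0.$$
This gives the integral assertions. Modulo $m$, the map $f$ is onto because $f(g)$ generates. It is injective because $\pi_{-1}(Q^{-2}/m)=0$. ∎

We evaluate a functor on $F$ by taking the colimit over dense affine open subsets $U\subset X$, and we trivialize $\mathcal L$ generically. A tuple $u=(u_1,\dots,u_j)$ in $F^\times$, of length $|u|=j\ge0$, defines a map $U_+\to\mathbb G_m^{\wedge j}=S^{j,j}$ for small $U$.

Choose a set $\mathcal B$ of tuples whose symbols form a basis of $H^*(F;\mathbb Z/2)$. For a motivic spectrum $E$ and an ordinary spectrum $T$, pullback gives maps
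$$a_E\colon\bigoplus_{u\in\mathcal B}\operatorname{map}(S^{|u|,|u|},E)\to\operatorname*{colim}_U\operatorname{map}(U_+,E),$$
$$b_T\colon\bigoplus_{u\in\mathcal B}\operatorname{map}(S^{|u|},T)\to\operatorname*{colim}_U\operatorname{map}(U(\mathbb C)_+,T).$$
They are natural in $E$ and $T$, and compatible with realization.

**Lemma 3.2.** The map $b_T$ is an equivalence if the homotopy groups of $T$ are finite 2-groups. The map $a_E$ is an equivalence mod 2 for $E=KGL$ and for $E=\Sigma^{2i,i}KQ$. Consequently
$$D(F)/m\simeq\bigoplus_u\Sigma^{|u|}D(\mathrm{pt})/m,\qquad Q^i(F)/m\simeq\bigoplus_u\Sigma^{|u|}Q^{i-|u|}(\mathrm{pt})/m.\tag{3}$$

*Proof.* For $T=H\mathbb Z/2$, the claim follows from the choice of $\mathcal B$ and the comparison of étale with singular cohomology. The general case follows by Postnikov induction, since all the spaces involved have homotopy dimension at most $d$.

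By (S3), $a_E$ is an equivalence for $E=\Sigma^{2q,q}H\mathbb Z/2$. These are the slices of $KGL/2$. Both sides of $a_E$ preserve colimits in $E$, and both are $q$-connective when $E$ is the stage $f_qKGL$ of the slice tower. Hence $a_{KGL}$ is an equivalence mod 2.

Now let $R^i$ be the cofibre of $a_E$ for $E=\Sigma^{2i,i}KQ$. In a degree $n<0$, the map $a_E$ is
$$\bigoplus_uW^{i-n}(\mathbb C)\to W^{i-n}(F).$$
Both sides vanish unless $4$ divides $i-n$. In that case Morel's relation $\eta[u_k]=\langle u_k\rangle-1$ shows that the generator indexed by $u$ maps to the Pfister form $\langle\!\langle u\rangle\!\rangle$. By (S3), these forms are a basis of the $\mathbb F_2$-vector space $W(F)$. So every $R^i$ is connective.

The Bott sequence and the case of $KGL$ give $R^i/2\simeq\Sigma R^{i-1}/2$. Hence $R^i/2$ is infinitely connective, and so it is zero. ∎

**Proposition 3.3.** For every $X$ and $\mathcal L$, the groups $\pi_n(D/m)$ and $\pi_n(Q^i/m)$ vanish for $n\ge d-1$. For $n=d-2$ they inject into their values at $F$.

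*Proof.* We use induction on $d$, allowing twists by arbitrary vector bundles. At $F$, the vanishing follows from (3) and Lemma 3.1.

For a dense open $U$, stratify $X\setminus U$ by smooth subvarieties $Z$, of codimension $c\ge1$ and with normal bundle $\mathcal N$. By homotopy purity, the fibre of $Q^i(X^{\mathcal V})\to Q^i(U^{\mathcal V})$ is a finite extension of spectra $Q^{i-c}(Z^{\mathcal V\oplus\mathcal N})$. By induction its mod $m$ homotopy vanishes in degrees $\ge d-2$. So restriction to $U$ is injective in these degrees. Now pass to the colimit over $U$. The argument for $D$ is the same. ∎

For $u\in\mathcal B$ of length $d$, put $g_u=u^*g\in Q^{d-3}_{d-2}(F)$. Lemma 3.1 and (3) give
$$\bigoplus_{|u|=d}\mathbb Z/m\cdot g_u=\pi_{d-2}\big(Q^{d-3}(F)/m\big)\xrightarrow[\cong]{\ f\ }\pi_{d-2}\big(D(F)/m\big).\tag{4}$$

**Proposition 3.4.** Let $d\ge2$ and $N=Q^{d-3}_{d-2}$. The composite
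$$\theta\colon N\xrightarrow{\partial}GW^{[d-3]}_{d-3}(X;\mathcal L)\xrightarrow{\eta^{d-2}}GW^{[-1]}_{-1}(X;\mathcal L)=W^0(X;\mathcal L)$$
induces an injection $N/2\to\ker w^0$. It remains injective after restriction to $W(F)$, where its image lies in $I^d(F)$.

*Proof.* Realization kills the image of $\partial$ and commutes with $\eta$, so $\theta$ lands in $\ker w^0$. It kills $2N$ because the Witt groups have exponent 2.

The group $N/2$ embeds in $\pi_{d-2}(Q^{d-3}/2)$. By Proposition 3.3 it therefore embeds in $Q^{d-3}_{d-2}(F)/2$. By (4), the latter group has basis $\{g_u\}$. Since $\partial g$ generates $W^0(\mathbb C)$, we have $\theta(g_u)=\langle\!\langle u\rangle\!\rangle$. These forms are a basis of $I^d(F)$. ∎

**Lemma 3.5.** There is an isomorphism $\pi_{d-2}(D/2)\cong H^d_{nr}(X;\mathbb Z/2)$.

*Proof.* Filter $D(X)/2$ by codimension of support. A point $x$ of codimension $c$ contributes $D(\kappa(x))/2$, whose homotopy vanishes in degrees $\ge d-c-1$. Hence $\pi_{d-2}(D/2)$ is the kernel of the residue map
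$$\pi_{d-2}(D(F)/2)\to\bigoplus_{x\in X^{(1)}}\pi_{d-3}(D(\kappa(x))/2).\tag{5}$$

Put $P(Y)=\operatorname{map}(\mathrm{Re}\,Y,\mathbb S/2)$. The Hurewicz map and a generator of $\pi_{2d-2}KU$ give maps of exact functors
$$P(Y)\to\operatorname{map}(\mathrm{Re}\,Y,H\mathbb Z/2),\qquad\Sigma^{2d-2}P(Y)\to D(Y)/2.$$
These commute with residues. Apply Lemmas 3.1 and 3.2 to $F$ and to each $\kappa(x)$. In the degrees occurring in (5), each of the three functors has a basis indexed by the tuples of maximal length, and the two maps match these bases.

Thus (5) is identified with the residue map $H^d(F;\mathbb Z/2)\to\bigoplus_xH^{d-1}(\kappa(x);\mathbb Z/2)$. Its kernel is $H^d_{nr}(X;\mathbb Z/2)$. ∎

## 4. The general comparison

**Proposition 4.1.** The following hold for every $\mathcal L$.

1. If $D_0=0$ and $\pi_n(D/2)=0$ for $n\ge1$, then (W) holds.
2. If $D_0=D_1=0$ and $\pi_n(D/2)=0$ for $n\ge2$, then all $gw^i$ and $w^i$ are bijective. If also $K^1(X)=0$, then (Z) holds.

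*Proof.* Suppose that $\pi_n(D/2)=0$ for $n>b$. Descending induction in (1), starting from Proposition 3.3, gives $\pi_n(Q^i/2)=0$ for $n>b$ and all $i$. So $Q^{i+1}_{b+1}$ is 2-divisible. Since $2\eta=0$, the map $\eta$ vanishes on it. Hence $Q^i_b$ embeds in $D_b$.

Taking $b=0$ proves part 1. Taking $b=1$ gives $Q^i_1=0$. Then (1) gives $Q^i_0=0$, and also $Q^i_{-1}=0$ if $D_{-1}=0$. ∎

If $X$ is cellular, localization shows that $D(X)$ is a finite extension of copies of $D(\mathrm{pt})$. Hence
$$D_n=0\ \text{ for }|n|\le1,\qquad\pi_n(D/2)=0\ \text{ for }n\ge-1.\tag{6}$$
So Proposition 4.1 recovers the theorem of [Z1].

### Proof of Theorem A

*Step 1: the exact sequence.* Put $T^i=\operatorname{coker}(h\colon D_0\to Q^i_0)$. In (2), the map $h$ lands in $\operatorname{coker}gw^i$ and is induced by realification. So there is an exact sequence
$$0\to\operatorname{coker}w^i\to T^i\to\ker w^{i+1}\to0.\tag{7}$$
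These splice to a long exact sequence with third terms $T^i$. The outer groups in (7) are killed by 2, so $4T^i=0$. Also, (W) holds exactly when $D_0=0$ and all $T^i=0$. It remains to identify $T^i$.

*Step 2: completion.* Write a hat for 2-completion. The group $D_{-1}$ is finitely generated. The group $Q^i_{-1}$ has a finitely generated subgroup with quotient of exponent 2. So neither receives a nonzero map from $\mathbb Z/2^\infty$.

Hence $\pi_0\hat D$ and $\pi_0\hat Q^i$ are obtained from $D_0$ and $Q^i_0$ by applying $\operatorname{Ext}(\mathbb Z/2^\infty,-)$. This functor is right exact and fixes groups killed by 4. Therefore
$$T^i=\operatorname{coker}(h\colon\pi_0\hat D\to\pi_0\hat Q^i).$$

For a spectrum $A$ put $\Phi(A)=\operatorname{cofib}(\hat A\to L_{K(1)}A)$. This is an exact functor. By Proposition 3.3, the spectra $D/2$ and $Q^i/2$ are bounded above, hence $K(1)$-acyclic. The 2-completed topological K-theory and KO-theory spectra of $X$ are $K(1)$-local. It follows that
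$$\hat D\simeq\Phi(K(X)),\qquad\hat Q^i\simeq\Phi(GW^{[i]}(X;\mathcal L)),$$
compatibly with $f$ and $h$.

*Step 3: fixed points.* Let $\hat D^{[i]}$ be $\hat D$ with the action of the duality $\mathcal Hom(-,\mathcal L[i])$. The forgetful map is equivariant for the trivial action on its source. Applying $\Phi$ gives a map
$$\hat Q^i\to(\hat D^{[i]})^{hC_2}.\tag{8}$$
This construction is natural in dg categories with duality.

The Bott sequence comes from a sequence of such categories,
$$\mathcal A^{[i]}\to\operatorname{Fun}([1],\mathcal A)^{[i]}\to\mathcal A^{[i+1]},$$
where $\mathcal A$ is the category of perfect complexes [Sch, §§4–6]. Both $GW$ and $K$ take it to a cofibre sequence. By additivity, both take the same value on the middle term as on the hyperbolic category. There $K$ is $K(X)\times K(X)$ with the swap action, and $GW$ is the diagonal copy of $K(X)$. So the analogue of (8) for the middle term is an equivalence.

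Consequently the cofibres $J^i$ of (8) satisfy $J^{i+1}\simeq\Sigma J^i$. By Proposition 3.3, both sides of (8) have homotopy only in degrees $\le d-2$, for every $i$. Hence $J^i=0$. Naturality for the functor from the hyperbolic category to $\mathcal A^{[i]}$ identifies $h$ with the transfer $\hat D\to(\hat D^{[i]})^{hC_2}$.

*Step 4: truncation.* Put $\mathcal C^{[i]}=\tau_{\ge0}\hat D^{[i]}$. This truncation changes neither $\pi_0$ nor $\pi_0$ of the homotopy fixed points. For a connective spectrum with $C_2$-action, $\pi_0$ of the Tate spectrum is the cokernel of the transfer on $\pi_0$. So
$$T^i=\pi_0(\mathcal C^{[i]})^{tC_2}.$$

Step 3 gives an equivariant cofibre sequence $\hat D^{[i]}\to\hat D\times\hat D\to\hat D^{[i+1]}$. It splits on underlying spectra, so it remains a cofibre sequence after truncation. The middle term has zero Tate spectrum. Hence $(\mathcal C^{[i]})^{tC_2}\simeq\Sigma^i\mathcal C(X)^{tC_2}$, and $T^i=\pi_{-i}\mathcal C(X)^{tC_2}$. ∎

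**Example.** In Theorem A one cannot replace the condition $\mathcal C(X)^{tC_2}=0$ by $\mathcal C(X)=0$. Let $X$ be the blow-up of $\mathbb P^5$ along a K3 surface $S$. Let $j\colon E\to X$ be the exceptional divisor and $\pi\colon E\to S$ the projection.

Orlov's blow-up decomposition has three components: $D^b(\mathbb P^5)$, $j_*\pi^*D^b(S)$ and $j_*(\pi^*D^b(S)\otimes\mathcal O_E(E))$. The untwisted duality exchanges the last two. So $\mathcal C(X)\simeq\mathcal C(S)\oplus\mathcal C(S)$ has an induced action, and its Tate spectrum vanishes. Thus all untwisted $w^i$ are bijective, although $\mathcal C(X)\neq0$ and $K_0(X)\to K^0(X)$ is not onto.

## 5. The geometric genus obstruction

The idea of detecting cohomology at the generic point by $p$-adic differential forms is due to Bloch and Esnault [BE]; see also [FKW]. We need $p=2$ with no hypothesis on the reduction of $X$, so we give a proof. I claim no priority for this proposition.

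**Proposition 5.1.** Let $X$ be projective with $H^0(X,\Omega^d)\ne0$. There is a class $\alpha\in H^d(X;\mathbb Z)$ such that every nonzero multiple of $\alpha$ has nonzero image in $H^d(F;\mathbb Z/2^r)$ for some $r$.

*Proof.* Fix a field isomorphism from $\mathbb C$ to the completed algebraic closure $\mathbf C$ of $\mathbb Q_2$. View $X$ as a rigid space over $\mathbf C$. We omit Tate twists.

The Hodge–Tate spectral sequence is the Leray spectral sequence for $\hat{\mathcal O}$ along $X_{\text{proét}}\to X_{\text{ét}}$, and it degenerates [BMS, Theorem 13.3]. So its edge map
$$H^d(X;\mathbb Z_2)\otimes\mathbf C=H^d(X,\hat{\mathcal O})\to H^0(X,\Omega^d)$$
is onto. Choose $\alpha\in H^d(X;\mathbb Z)$ with nonzero image $\omega$. Nonzero multiples of $\alpha$ also have nonzero image, so it suffices to treat $\alpha$ itself.

The rigid space $X$ contains a closed polydisc as an open subspace. It therefore contains the affinoid torus $Y$ with integral ring
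$$A=\mathcal O_{\mathbf C}\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle.$$
For $s\in A$ of Gauss norm 1, let $A_s$ be the 2-adic completion of $A[1/s]$. Its generic fibre is $Y_s=\{|s|=1\}\subset Y$. Let $A_{s,\infty}$ be obtained by adjoining all 2-power roots of the $t_k$ and completing. It carries an action of $\Gamma=\mathbb Z_2^d$.

We use two standard facts, both compatible with restriction from $Y$ to $Y_s$ ([Sc, §5], [BMS, §8]).

* The map $H^d(\Gamma,A_{s,\infty})\to H^d(Y_s,\hat{\mathcal O}^+)$ is an almost isomorphism. In particular its kernel and cokernel are killed by 2.
* Projection onto integral exponents gives a map $\mathrm{pr}\colon H^d(\Gamma,A_{s,\infty})\to H^d(\Gamma,A_s)=A_s$ whose kernel is killed by 2.

Let $y\in H^d(Y,\hat{\mathcal O}^+)$ be the image of $\alpha$. It is not torsion, because $\omega|_Y\ne0$. Lift $2y$ to $y'\in H^d(\Gamma,A_{1,\infty})$. Then $\varphi=\mathrm{pr}(y')\in A$ is nonzero.

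Suppose that $\alpha$ vanishes in $H^d(F;\mathbb Z/2^r)$. Then it vanishes mod $2^r$ on a dense Zariski open subset $U$. Choose a nonzero function $s$ on $Y$ that vanishes on $Y\setminus U$, and scale it to Gauss norm 1. Then $Y_s\subset U$, so $y|_{Y_s}=2^rz$ for some $z$.

Lift $2z$ to $z'\in H^d(\Gamma,A_{s,\infty})$. The class $y'-2^rz'$ is killed by 2, and $A_s$ is torsion-free. Hence $\varphi\in2^rA_s$.

The element $s$ has a unit coefficient, so it is a nonzerodivisor in the Laurent polynomial ring $A/2^r$. Thus $A/2^r\to A_s/2^r$ is injective, and $\varphi\in2^rA$. Since $\varphi\ne0$, this cannot hold for all $r$. ∎

### Proof of Theorem B

By Proposition 3.4, it suffices to show that $N=Q^{d-3}_{d-2}$ is not 2-divisible.

Take $\alpha$ as in Proposition 5.1. Stable cohomotopy agrees rationally with cohomology. So for some integer $k\geq 1$, the class $k\alpha$ corresponds under the Thom isomorphism to the Hurewicz image of a stable map $x\colon\mathrm{Re}(X^{\mathcal L})\to S^d$. Multiplying $x$ by a generator of $KO^{-4}(\mathrm{pt})$ gives a class in $KO^{d-4}(X;\mathcal L)$. Let $\xi\in N$ be its image.

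Fix $m=2^r$. By Lemma 3.2 for $\mathbb S/m$, the restriction of $x$ to $F$, taken mod $m$, has the form
$$\sum_{|u|=d}x_u\,u,\qquad x_u\in\mathbb Z/m.$$
By naturality of $b_T$ and Lemma 3.1, the image of $\xi$ in the group (4) is $\pm2\sum x_ug_u$.

If $N$ were 2-divisible, this image would vanish. Then $2x_u=0$ for all $u$, so $2k\alpha$ would vanish in $H^d(F;\mathbb Z/2^r)$. This would hold for every $r$, contradicting Proposition 5.1. ∎

## 6. Threefolds: proof of Theorem C

We first show that $D_0=0$ exactly when the two cycle maps are onto. Note that $H^0(X;\mathbb Z)$ and $H^6(X;\mathbb Z)$ are always algebraic. If $H^2$ and $H^4$ are algebraic too, structure sheaves of subvarieties generate every graded piece of the skeletal filtration of $K^0(X)$. So $D_0=0$.

Conversely, every class in $H^2(X;\mathbb Z)$ is a first Chern class. Every class in $H^4(X;\mathbb Z)$ survives the Atiyah–Hirzebruch spectral sequence for dimension reasons, so it is the second Chern class of an element of $K^0(X)$. If $D_0=0$, all these classes are algebraic.

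Now assume $D_0=0$. Then $\pi_0\hat D=0$. By Proposition 3.3, $\mathcal C(X)$ has a single homotopy group $M=\pi_1\hat D$. This group is torsion-free and 2-complete, with $M/m=\pi_1(D/m)$. Lemma 3.5 gives $M/2\cong H$.

The duality acts trivially on $M$. Indeed, $M/m$ embeds equivariantly in $\pi_1(D(F)/m)$. By (4), every element of this group comes from $\pi_1(Q^0(F)/m)$ under the forgetful map, so it is invariant. Therefore
$$T^i=\hat H^{i+1}(C_2;M)=\begin{cases}H&i\text{ odd},\\0&i\text{ even}.\end{cases}$$

Next, the map $T^{-1}\to W^0$ is injective. Since $D_0=0$, we have $T^{-1}=Q^{-1}_0$, and $\eta\colon Q^0_1/2\to Q^{-1}_0$ is onto by (1). Its composite with $\partial$ is the injection $\theta$ of Proposition 3.4, so $\partial$ is injective. Theorem A now gives the two exact sequences and the bijectivity of $w^3$.

Property (W) means that $D_0=0$ and all $T^i=0$. By the above, this is the stated criterion.

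Finally let $X$ be projective and uniruled. Voisin proved the integral Hodge conjecture for 1-cycles on $X$ [Voi], and Colliot-Thélène and Voisin deduced that $H=0$ [CTV]. If $h^{2,0}=0$, all classes in $H^2$ and $H^4$ are Hodge classes, so both cycle maps are onto. If $h^{2,0}\neq0$, the first is not onto. ∎

## 7. Projective varieties and homogeneous spaces

### Proof of Theorem D

By (S2), a relation
$$k[\mathcal O_\Delta]=\sum_{j=1}^ea_j\boxtimes b_j\quad\text{in }K_0(X\times X)\tag{9}$$
makes multiplication by $k$ on $D(X)$ factor through $D(\mathrm{pt})^{\oplus e}$.

*Part 1.* Necessity was noted in §2. Assume $D_n=0$ for $|n|\le1$. If $d\le3$, Propositions 3.3 and 4.1 give (Z).

Let $d=4$. Then $\pi_n(D/2)=0$ for $n\ge3$, so $D_2$ has no 2-torsion. By Proposition 4.1, it remains to show that $\pi_2(D/2)=D_2/2$ vanishes.

Since $K_0(X)$ is finitely generated, $CH^*(X)_{\mathbb Q}$ is finite-dimensional. By Kimura's theorem [Ki], the rational Chow motive of $X$ is then a sum of Lefschetz motives. Through the Chern character, this gives a relation (9) with $k\ge1$. Hence $kD_2$ lies in the image of the 2-divisible group $D_2(\mathrm{pt})^{\oplus e}$.

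Write $k=2^sk'$ with $k'$ odd. For $x\in D_2$ we obtain $kx=2^{s+1}y$ for some $y\in D_2$. As $D_2$ has no 2-torsion, $k'x=2y$. So $x\in2D_2$.

*Part 2.* Suppose (Z) holds for $(X\times X,\mathcal O)$. Then $D_n(X\times X)=0$ for $|n|\le1$, and the same holds for the retract $X$. In particular $K^1(X)=0$. The Künneth theorem then shows that $K^0(X)\otimes K^0(X)\to K^0(X\times X)$ is onto. Since $K_0=K^0$ for both varieties, (9) holds with $k=1$.

Suppose that (9) holds with $k=1$. Taking external products, it holds with $k=1$ for every power $X^n$. So $D(X^n)$ is a retract of a finite sum of copies of $D(\mathrm{pt})$. It satisfies (6), and Proposition 4.1 gives (Z) for every line bundle. The remaining implication is trivial.

*Part 3.* Each listed variety has algebraic even integral cohomology, so it has $D_0=0$. Each has $\pi_n(D/2)=0$ for $n\ge1$, by Proposition 3.3 and, for threefolds, Lemma 3.5 and §6. Both conditions pass to sums and summands by (S2). Now apply Proposition 4.1. ∎

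### Proof of Theorem E

Choose maximal tori $T_H\subset T_G$ of $H$ and $G$. Choose Borel subgroups $B_H\supset T_H$ of $H$ and $B_G\supset T_G$ of $G$.

The map $p\colon G/B_H\to X$ is smooth and projective, with flag varieties as fibres. So $Rp_*\mathcal O=\mathcal O$. By (S2) and homotopy invariance, $D(X)$ is a retract of $D(G/B_H)\simeq D(G/T_H)$.

Put $Y=G/T_G$. Since $G/B_G$ is cellular, $D(Y)\simeq D(G/B_G)$ satisfies (6). If $\delta=0$, then $G/T_H=Y$, and Proposition 4.1 gives (Z).

If $\delta=1$, then $G/T_H$ is the complement of the zero section in a line bundle over $Y$. This gives a cofibre sequence
$$D(Y)\to D(Y)\to D(G/T_H).$$
Hence $D_0(X)=D_1(X)=0$, and $\pi_n(D(X)/2)=0$ for $n\ge0$. By Proposition 4.1, all $gw^i$ and $w^i$ are bijective.

For the converses, let $A=H^*(BH;\mathbb Q)$, a polynomial ring in $\operatorname{rank}H$ variables. By Cartan's theorem, $H^*(X;\mathbb Q)$ is the Koszul homology of $A$ with respect to the images of the $\operatorname{rank}G$ polynomial generators of $H^*(BG;\mathbb Q)$. The $j$-th Koszul homology $\mathsf H_j$ lies in degrees congruent to $j$ mod 2, and $\mathsf H_0$ is the image of $A$.

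Since $\mathsf H_0$ is finite-dimensional, the ideal generated by these images has grade $\operatorname{rank}H$. Depth sensitivity and rigidity of Koszul homology give $\mathsf H_j\ne0$ exactly for $0\le j\le\delta$. So if $\delta\ge1$, then $K^1(X)\ne0$ and (Z) fails.

Every algebraic class on $X$ lies in $\mathsf H_0$. Indeed, $CH^*(Y)_{\mathbb Q}$ is generated by Chern classes of characters. It surjects onto $CH^*(G/T_H)_{\mathbb Q}$, because $G/T_H\to Y$ is a torsor under a torus. So the algebraic classes on $G/T_H$ come from $H^*(BT_H;\mathbb Q)$. Averaging over the Weyl group of $H$ proves the claim.

If $\delta\ge2$, then $\mathsf H_2\ne0$ gives non-algebraic even classes, so $D_0\otimes\mathbb Q\ne0$. If all $gw^i$ were onto, then all $Q^i_0$ would be torsion by (2), and $D_0$ would be torsion by (1). So some $gw^i$ is not onto. ∎

## 8. Singular and real varieties

Let $V$ be a quasi-projective variety over $\mathbb R$ or $\mathbb C$, possibly singular. We quote the following from [KSW]; for complex $V$ see also [BKSØ, Theorem 5.1].

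* There are comparison maps $K(V)\to KR(V)$ and $GW^{[i]}(V)\to GR^{[i]}(V)$, compatible with the Bott sequences. For complex $V$ the targets are the $KU$-theory and $\Sigma^{2i}KO$-theory of $V(\mathbb C)$.
* These maps are isomorphisms on mod 2 homotopy in all large degrees.
* The kernel and cokernel of $W(V)\to WR(V)$ are killed by a power of 2.

We use connective $K$, and the version of $GW^{[i]}$ whose negative homotopy groups are the Witt groups of perfect complexes. Define $D$, $Q^i$, $T^i$ and $\mathcal C(V)$ as before. The sequences (1) and (7), and the equivalence $\hat D\simeq\Phi(K(V))$, hold with the same proofs.

**Proposition 8.1.** If $\mathcal C(V)=0$, then $W(V)\cong WR(V)$. If moreover $V$ is complex, all $w^i$ are bijective.

*Proof.* The hypothesis implies that $\pi_n(D/2)=0$ for $n\ge1$ and that $D_0$ is uniquely 2-divisible. Descending induction in (1) gives $\pi_n(Q^i/2)=0$ for $n\ge1$. So $Q^i_1$ is 2-divisible and $Q^i_0$ has no 2-torsion.

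The kernel of $D_0\to Q^{i+1}_0$ is therefore 2-divisible. By (1), $Q^i_0$ is an extension of 2-divisible groups. Hence $Q^i_0$ and $T^i$ are uniquely 2-divisible.

By (7), $\ker w^0$ is 2-divisible and $\operatorname{coker}w^0$ has no 2-torsion. Both are killed by a power of 2, so both vanish. For complex $V$ we also have $4T^i=0$, so all $T^i$ vanish. ∎

### Proof of Theorem F

By [Su], the 2-completions of $K(\mathbb R)$, $K(\mathbb C)$ and $K(\mathbb H)$ are those of $ko$, $ku$ and $ksp$. Each is the connective cover of its $K(1)$-localization. So $\mathcal C(V)=0$ whenever $K(V)$ is 2-adically a finite sum of these spectra.

Let $V$ be a real projective homogeneous variety. Panin [Pa] constructs an equivalence $K(V)\simeq K(A)$ for a finite-dimensional semisimple $\mathbb R$-algebra $A$. So Proposition 8.1 applies.

Let $V\subset G/P$ be a complex Schubert variety. Choose a filtration $\emptyset=Z_0\subset\dots\subset Z_n=G/P$ by closed unions of cells, adding one cell at each step, with $V=Z_k$.

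Homotopy K-theory $KH$ satisfies cdh descent [Ha]. Since the $Z_j$ are proper, the fibre of $KH(Z_{j+1})\to KH(Z_j)$ depends only on the open cell $\mathbb A^e=Z_{j+1}\setminus Z_j$. Comparing with the pair $(\mathbb P^e,\mathbb P^{e-1})$ shows that this fibre is the free module $K(\mathbb C)$.

As $K_{-1}(\mathbb C)=0$, these sequences of $K(\mathbb C)$-modules split inductively. Thus $KH(V)\simeq K(\mathbb C)^{\oplus k}$, and $K_0(G/P)\to KH_0(V)$ is onto. In particular $K_0(V)\to KH_0(V)$ is onto.

The fibre of $K(V)\to KH(V)$ is therefore the connective cover of the corresponding fibre for nonconnective K-theory. The latter has uniquely 2-divisible homotopy groups [We]. So $K(V)\to KH(V)$ is a 2-adic equivalence, and $\mathcal C(V)=0$.

Finally $V(\mathbb C)$ has only even-dimensional cells, so $K^1(V)=0$ and $WO^i(V)=KO^{2i-1}(V)$. Proposition 8.1 completes the proof. ∎

**What remains open here.** I do not know whether Theorem D(1) holds for $d\ge5$. By Proposition 4.1, it would suffice to deduce $\pi_n(D/2)=0$ for $n\ge2$ from its hypotheses.
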